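\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cY{\mathcal{Y}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
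\newcommand\gp{^{\mathrm{gp}}}
\newcommand\spe{\rightsquigarrow}
\newcommand\face[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\qcoh}{QCoh}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Parabolic sheaves and stacks of roots without charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borne and Vistoli identified parabolic sheaves on a coherent logarithmic scheme, with weights in a coherent Kummer extension, with quasi-coherent sheaves on a stack of roots. We consider an arbitrary quasi-integral logarithmic structure and an arbitrary sheaf of weights, and prove that their functor is a tensor equivalence if and only if the formation of the stack of roots commutes with passage to stalks. Over a separated noetherian scheme, under a finiteness condition that allows rational and real weights, this is necessary even for an equivalence of plain categories. When quasi-coherence is dropped on both sides, the correspondence holds with no hypothesis.
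\end{abstract}

\maketitle

\section{Introduction}

Parabolic bundles go back to Mehta and Seshadri (\cite{MS}) for curves, and to Maruyama and Yokogawa (\cite{MY}) in general. Biswas (\cite{Bis}) and Borne (\cite{Bor}) recognized those with rational weights as bundles on orbifolds, and Borne and Vistoli (\cite{BV}) turned this into a theorem of logarithmic geometry. They start from a scheme $X$ with a quasi-integral logarithmic structure, with characteristic sheaf $A$, and from a homomorphism of sheaves of monoids $j\colon A\to B$. These data define a category of parabolic sheaves, a stack of roots $\pi\colon X_{B/A}\to X$ with an invertible sheaf $\Lambda_v$ for each local section $v$ of $B\gp$, and a functor $\Phi$, given by
\[
(\Phi F)_v=\pi_*(F\otimes\Lambda_v).
\]
By \cite[Theorem~6.1]{BV}, if $A$ and $B$ are coherent and $j$ is Kummer, then $\Phi$ is a tensor equivalence between quasi-coherent sheaves on $X_{B/A}$ and parabolic sheaves.

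Talpo and Vistoli (\cite[Theorem~7.3]{TV}) extended this to all rational weights on a fine saturated logarithmic scheme, and Talpo (\cite{Tal}) obtained an analytic version for real weights, using the Kato--Nakayama space. Toric stacks attached to real cones are studied by Kuwagaki and Zhang (\cite{KZ}). Ahlqvist (\cite{Ahl}) applies the correspondence to flat stacky covers, and Battistella, Carocci and Wise (\cite{BCW}) describe vector bundles on the stacks attached to fine saturated extensions that are not Kummer. As far as we know, every proof of the correspondence goes through charts.

However, $\Phi$ makes sense for every $j$, and sheaves without charts are common: the logarithmic structure defined by the complement of a divisor in a smooth threefold need not be coherent. This raises two questions.

\begin{enumerate1}
\item For exactly which $A$ and $B$ does the correspondence hold?
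\item Does it have a form that is valid for all $A$ and $B$?
\end{enumerate1}

Our main result (Theorem~\ref{thm:main}) answers the first question, with no assumption on $X$, $A$, $B$ or $j$. We use the tensor product of parabolic sheaves given by convolution of weights. Then $\Phi$ is a tensor equivalence if and only if, for each geometric point $x$, the restriction of $X_{B/A}$ to the strict localization at $x$ is the stack of roots of the homomorphism of stalks $A_x\to B_x$. This amounts to two explicit conditions on cospecialization maps, which we call \emph{admissibility}. It is also equivalent to asking that parabolic sheaves contain the unit and be closed under convolution. The theorem contains those of \cite{BV} and \cite{TV}. It allows monoids that are neither finitely generated nor integral, homomorphisms that are not Kummer, and sheaves with no chart of any kind, such as the sheaf of all effective divisors on a smooth surface (Example~\ref{ex:surface}).

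One might hope that $\Phi$ remains an equivalence of plain categories when admissibility fails. Theorem~\ref{thm:plain} shows that it does not, if $X$ is locally noetherian with affine diagonal and $B/A$ satisfies a finiteness condition. That condition holds for rational and real weights, and for Kummer or exact extensions with fine sharp stalks. For instance, if the stalks of $A$ are fine and saturated, then the correspondence with weights in $\frac1n\ZZ$ (for any one $n\geq2$), in $\QQ$, or in $\RR$ holds exactly when every cospecialization map of $A$ is the quotient by a face. In particular it is false for the Whitney umbrella. Some finiteness is needed in Theorem~\ref{thm:plain} (Example~\ref{ex:split}), and outside its hypotheses we do not characterize the cases in which $\Phi$ is merely an equivalence of categories.

The answer to the second question is yes (Theorem~\ref{thm:all}). One lets the pieces of a parabolic sheaf be arbitrary modules, and evaluates the stack of roots on all sheaves of $\cO_X$-algebras, in the spirit of Hakim's relative schemes (\cite{Hak}).

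The idea of reading both sides as graded modules comes from \cite{BV}, where it is applied to a chart. Here we use a single algebra, graded by the sheaf $B\gp$. In place of charts we use a pro-\'etale cover of Bhatt and Scholze (\cite{BS}), over which an admissible algebra becomes Morita equivalent to one graded by a constant group. The converse statements are proved with skyscraper sheaves and valuation rings.

\subsection*{Description of contents}
Section~\ref{sec:prelim} deals with quasi-coherence and with algebras graded by a sheaf of groups. In Section~\ref{sec:parabolic} we express parabolic sheaves and stacks of roots in these terms. Section~\ref{sec:admissible} introduces admissibility and translates it into conditions on monoids. The three theorems are proved in Section~\ref{sec:main}, which ends with examples.

\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Conventions}
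Rings and monoids are commutative, and we work in a fixed universe. For monoids and symmetric monoidal categories we follow \cite[Section~2]{BV}. In particular, $f\colon P\to Q$ is a \emph{cokernel} if $P/f^{-1}(0)\to Q$ is an isomorphism. The face generated by a submonoid $F\subseteq P$ is
\[
\face F=\{p\in P\mid p+q\in F\text{ for some }q\in P\}.
\]
The shift of a graded module is given by $M[v]_w=M_{v+w}$.

Sheaves on a scheme $X$ are sheaves on its small \'etale site. For a geometric point $x$ we write $\cO_x$ for the strict local ring, $\fm_x$ for its maximal ideal, $k(x)$ for its residue field, and $X_x$ for $\spec\cO_x$. A \emph{specialization} $\xi\spe x$ is a geometric point $\xi$ of $X_x$. It induces a cospecialization map $F_x\to F_\xi$ for each sheaf $F$, always denoted by $\phi$. The homomorphism $\cO_x\to\cO_\xi$ is flat.

Let $\cY$ be a category fibered in groupoids over schemes. As in \cite{TV}, a quasi-coherent sheaf on $\cY$ consists of a quasi-coherent sheaf on $T$ for each $T\to\cY$, with compatible pullback isomorphisms. Tensor products, cokernels and direct images along affine morphisms are computed on each $T$. Such sheaves satisfy descent along affine faithfully flat morphisms.

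\subsection{A criterion for quasi-coherence}
Let $X$ be affine. By \cite[Corollary~2.2.14]{BS} there is a cofiltered limit
\begin{equation}\label{eq:cover}
g\colon X'=\varprojlim X_i\longrightarrow X
\end{equation}
of affine, \'etale and surjective $X$-schemes, such that every affine, \'etale and surjective $X'$-scheme has a section. The morphism $g$ is faithfully flat and induces isomorphisms of strict local rings.

\begin{lemma}\label{lem:germs}
If $F$ is an abelian sheaf on $X'$ and $y\in X'$ is a closed point, then $F(X')\to F_y$ is surjective.
\end{lemma}

\begin{proof}
Every \'etale cover of $X'$ is refined by an affine one, and so splits. Hence $\Gamma(X',-)$ is exact. A finite separable extension of the residue field of $y$ is the fiber of some \'etale $U\to X'$; since $U\sqcup(X'\smallsetminus\{y\})\to X'$ has a section, the extension is trivial. So $F_y=\Gamma(X',i_*i^{-1}F)$, where $i$ is the inclusion of $y$. Finally, $F\to i_*i^{-1}F$ is surjective.
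\end{proof}

The next statement may well be known; we include a proof for lack of a reference.

\begin{proposition}\label{prop:qc}
An $\cO_X$-module $F$ on a scheme $X$ is quasi-coherent if and only if $F_x\otimes_{\cO_x}\cO_\xi\to F_\xi$ is bijective for every specialization $\xi\spe x$.
\end{proposition}

\begin{proof}
Necessity is clear. For the converse we may take $X$ affine. The condition passes to $g^{-1}F=g^*F$. Every geometric point of $X'$ specializes to a closed point, so by Lemma~\ref{lem:germs} there is a surjection from a free $\cO_{X'}$-module onto $g^*F$. By flatness of $\cO_x\to\cO_\xi$ its kernel satisfies the condition too, hence is generated by global sections. Thus $g^*F$ is quasi-coherent.

Let $g_2\colon X'\times_XX'\to X$ be the projection. The sequence
\[
0\longrightarrow F\longrightarrow g_*g^{-1}F\longrightarrow g_{2*}g_2^{-1}F
\]
is the filtered colimit of the corresponding sequences for the covers $X_i\to X$ (\cite[VII, \S5]{SGA4}), so it is exact. Its last two terms are quasi-coherent, hence so is $F$.
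\end{proof}

\subsection{Algebras graded by a sheaf of groups}
Let $G$ be a sheaf of abelian groups on $X$. A \emph{$G$-graded module} $E$ consists of an $\cO_U$-module $E_v$ for each \'etale $U\to X$ and each $v\in G(U)$, with transitive identifications $E_v|_{U'}=E_{v|_{U'}}$. The $E_v$ are the \emph{pieces} of $E$. A \emph{graded algebra} $(G,R)$ is a $G$-graded module $R$ with commutative and associative products $R_v\otimes R_w\to R_{v+w}$, compatible with restriction, and a unit $1\in R_0(X)$. Graded $R$-modules are defined likewise, and form a category $\Mod(G,R)$, in which $\Hom(R,E)=E_0(X)$.

Set $E(U)=\bigoplus_{v\in G(U)}E_v(U)$. The \emph{stalk}
\[
E_x=\varinjlim E(U)=\bigoplus_{v\in G_x}E_{x,v}
\]
is a $G_x$-graded $R_x$-module. The stalk of the piece $E_v$ is the component of $E_x$ whose degree is the germ of $v$, so isomorphisms can be detected on stalks. We define $(E\otimes E')_v$ by sheafifying the part of degree $v$ of $U'\mapsto E(U')\otimes_{R(U')}E'(U')$. This is a tensor product on $\Mod(G,R)$ with unit $R$, and $(E\otimes E')_x=E_x\otimes_{R_x}E'_x$.

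For a graded $R_x$-module $N$ we set
\[
(x_*N)_v(U)=\prod_yN_{v_y},
\]
where $y$ runs over the liftings of $x$ to $U$.

\begin{lemma}\label{lem:sky}
The functor $x_*$ is right adjoint to $E\mapsto E_x$, and the counit $(x_*N)_x\to N$ is surjective. If each element of $N$ is killed by a power of $\fm_x$, the pieces of $x_*N$ are quasi-coherent.
\end{lemma}

\begin{proof}
A morphism $E\to x_*N$ is a compatible family of maps $E_v(U)\to N_{v_y}$, that is, a morphism $E_x\to N$. The counit is induced by the projections, which are surjective. For affine $U$ there are finitely many $y$, so $x_*$ commutes with filtered colimits, and for the last assertion we may assume that $\fm_x^nN=0$. An \'etale scheme over $Z=\spec\cO_x/\fm_x^n$ is a disjoint union of copies of $Z$. Hence $(x_*N)_v$ is a finite sum of direct images of quasi-coherent sheaves along affine morphisms $Z\to U$.
\end{proof}

\subsection{Categories of weights}\label{subsec:weights}
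A graded algebra $(G,R)$ defines a symmetric monoidal fibered category $\cW$ on the \'etale site of $X$. Its objects over $U$ are the elements of $G(U)$, and $\Hom(v,w)=R_{w-v}(U)$. The tensor product of objects is their sum; both composition and tensor product of arrows are given by multiplication. By a \emph{linear functor} we mean a cartesian functor that is $\cO_X$-linear on arrows. A graded $R$-module is the same as a linear functor from $\cW$ to the stack of $\cO_X$-modules.

For $t\colon T\to X$, let $\cQ_T$ be the stack $U\mapsto\qcoh(T\times_XU)$.

\begin{definition}
We denote by $\Par(T)$ the category of linear functors $\cW\to\cQ_T$, and by $\cS(T)$ the groupoid of linear symmetric monoidal functors $\cW\to\cQ_T$.
\end{definition}

Thus $\Par(X)\subseteq\Mod(G,R)$ is the full subcategory of modules with quasi-coherent pieces. An object of $\cS(T)$ is a symmetric monoidal functor $v\mapsto\Lambda_v$ from $G$ to invertible sheaves, together with linear maps $R_v\to t_*\Lambda_v$ that respect restrictions, products and the unit. Since quasi-coherent sheaves satisfy fpqc descent, $\Par$ and $\cS$ are fpqc stacks on $X$-schemes.

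We write $\cS_T=\cS\times_XT$. For $v\in G(U)$ there is a tautological invertible sheaf $\Lambda_v$ on $\cS_U$. For $F\in\qcoh\cS_T$, let $(\Phi_TF)_v$ be the direct image of $F\otimes\Lambda_v$ on $T\times_XU$; its sections over an \'etale $W\to T\times_XU$ are $\Gamma(\cS_W,F\otimes\Lambda_v)$. When these sheaves are quasi-coherent they form an object of $\Par(T)$. In any case, for $T=X$ we get a functor
\[
\Phi\colon\qcoh\cS\longrightarrow\Mod(G,R),
\]
and multiplication of sections gives natural morphisms
\begin{equation}\label{eq:lax}
R\longrightarrow\Phi\cO,\qquad\Phi F\otimes\Phi F'\longrightarrow\Phi(F\otimes F').
\end{equation}

A graded algebra can be pulled back along $f\colon Y\to X$. The pullback is graded by $f^{-1}G$, and its piece of degree $f^{-1}v$ is $f^*R_v$. If $T$ is a $Y$-scheme, then $\Par(T)$ and $\cS(T)$ do not change when $(G,R)$ is replaced by its pullback, by the adjunction between inverse and direct images of stacks (\cite[II.3]{Gir}). This identification is compatible with $\Phi_T$.

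The following is the local computation of \cite[Section~6]{BV}, in our notation.

\begin{lemma}\label{lem:constant}
Let $X$ be affine, $G$ an abelian group and $R$ a $G$-graded $\cO(X)$-algebra, regarded as an algebra graded by the constant sheaf. Then $\cS$ is the fpqc quotient $[\spec R/\spec\ZZ[G]]$. For each affine $X$-scheme $T$, the functor $\Phi_T$ is a tensor equivalence from $\qcoh\cS_T$ to the category $\Par(T)$ of graded $R\otimes\cO(T)$-modules. It commutes with base change in $T$, and sends $\Lambda_v$ to $R[v]\otimes\cO(T)$.
\end{lemma}

\begin{proof}
For an object of $\cS(T)$, the $T$-scheme $\spec\bigoplus_v\Lambda_v$ is affine and faithfully flat, and represents the monoidal trivializations of $\Lambda$. An object with a trivialization of $\Lambda$ is a point of $\spec R$. So $\spec R\to\cS$ is a torsor under $\spec\ZZ[G]$. By descent, quasi-coherent sheaves on $\cS$ are graded $R$-modules, compatibly with tensor products and base change. Here $\Lambda_v$ corresponds to $R[v]$, and global sections to the part of degree $0$. Hence this equivalence is $\Phi$.
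\end{proof}

If $R$ is a ring graded by a group $G$, and $H\subseteq G$ is a subgroup, we consider for each $w\in G$ the ideal
\[
I(w,H)=\sum_{v\in H}R_{w-v}R_{v-w}\subseteq R_0.
\]
We say that $H$ is \emph{generating} for $R$ if $I(w,H)=R_0$ for all $w$.

\begin{lemma}\label{lem:morita}
Let $(G,R)$ be a graded algebra on $X$, and $f\colon G'\to G$ a homomorphism of sheaves such that $f(G'_x)$ is generating for $R_x$ for all $x$. Define $(G',R')$ by $R'_v=R_{f(v)}$, and let $\Par'$ and $\cS'$ be the associated stacks. Then the restriction functors $\Par\to\Par'$ and $\cS\to\cS'$ are equivalences. Moreover, locally on $X$ each $\Lambda_w$ is a direct summand of a finite sum of sheaves $\Lambda_{f(v)}$.
\end{lemma}

\begin{proof}
Let $\cW^+$ be obtained from $\cW$ by adjoining finite direct sums and images of idempotents, and then passing to the associated stack. The stack $\cQ_T$ is additive and idempotent complete. So linear functors $\cW\to\cQ_T$ are equivalent to linear functors $\cW^+\to\cQ_T$, and the same holds for linear symmetric monoidal functors.

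The functor $\cW'\to\cW$ is fully faithful, hence so is $\cW'^+\to\cW^+$. Given a section $w$ of $G$, we can locally write $1=\sum_ir_is_i$, with $r_i$ of degree $w-f(v_i)$ and $s_i$ of degree $f(v_i)-w$. This makes $w$ a direct summand of $\bigoplus_if(v_i)$. Hence $\cW'^+\to\cW^+$ is locally essentially surjective, and so is a symmetric monoidal equivalence. All the assertions follow.
\end{proof}

\section{Parabolic sheaves and stacks of roots}\label{sec:parabolic}

From now on $X$ is a scheme with a \emph{Deligne--Faltings structure} $(A,L)$. That is, $A$ is a sheaf of monoids, and $L\colon a\mapsto(L_a,\sigma_a)$ is a symmetric monoidal functor with trivial kernel from $A$ to the stack $\Div$ of invertible sheaves with a section. This is equivalent to a quasi-integral logarithmic structure (\cite[Theorem~3.6]{BV}). By \cite[Proposition~5.4]{BV}, $a\mapsto L_a$ extends to a symmetric monoidal functor $u\mapsto L_u$ on $A\gp$.

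A \emph{system of weights} $B/A$ is an arbitrary homomorphism of sheaves of monoids $j\colon A\to B$. We set
\[
G=B\gp,\qquad C=\coker(A\gp\to B\gp).
\]
We now recall Definitions 4.16, 5.6 and 5.8 of \cite{BV}, omitting all restrictions on $A$, $B$ and $j$.

\begin{definition}
An object of the \emph{stack of roots} $X_{B/A}$ over $t\colon T\to X$ is a symmetric monoidal functor $M\colon t^{-1}B\to\Div$ on $T$, with a monoidal isomorphism $\alpha\colon t^*L\simeq M\circ j$.

A \emph{parabolic module} is a $G$-graded module $E$, with maps $E_b\colon E_v\to E_{v+b}$ for the local sections $b$ of $B$, and isomorphisms $\rho_{u,v}\colon E_{j(u)+v}\simeq L_u\otimes E_v$ for the local sections $u$ of $A\gp$, all compatible with restriction. We require that $E_b$ be the identity for $b=0$, that $E_{b+b'}=E_bE_{b'}$, that $\rho$ be associative and unital and commute with the $E_b$, and that $\rho\circ E_{j(a)}=\sigma_a\otimes\mathrm{id}$. A \emph{parabolic sheaf} is a parabolic module with quasi-coherent pieces.
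\end{definition}

Write $e^b$ for the monomial of $b$ in a monoid ring. Consider the presheaf of rings
\[
U\longmapsto\Bigl(\bigoplus_{u\in A\gp(U)}L_u(U)\Bigr)\otimes_{\ZZ[A(U)]}\ZZ[B(U)],
\]
where $e^a$ acts on the first factor as $\sigma_a$. We grade it by $G(U)$, giving $L_ue^b$ the degree $j(u)+b$. Sheafifying each piece, we obtain a graded algebra $(G,R)$ with stalks
\[
R_x=\Bigl(\bigoplus_{u\in A_x\gp}L_{u,x}\Bigr)\otimes_{\ZZ[A_x]}\ZZ[B_x].
\]
The notation of (\ref{subsec:weights}) will refer to this algebra.

\begin{proposition}\label{prop:dictionary}
Parabolic modules are equivalent to graded $R$-modules, and parabolic sheaves to objects of $\Par(X)$. The stack $X_{B/A}$ is equivalent to $\cS$.
\end{proposition}

\begin{proof}
An action of $R$ on $E$ consists of commuting graded actions of $\ZZ[B]$ and of $\bigoplus L_u$ that agree on $\ZZ[A]$. The first is the family of the $E_b$. The second consists of associative and unital maps $L_u\otimes E_v\to E_{j(u)+v}$. These are invertible, because $L_u\otimes L_{-u}\simeq\cO$, and their inverses are the $\rho_{u,v}$.

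By \cite[Proposition~5.4 and Remark~5.5]{BV} and adjunction, a functor $M$ amounts to a symmetric monoidal functor $v\mapsto\Lambda_v$ on $G$ with a multiplicative family of sections of the $\Lambda_b$. The isomorphism $\alpha$ amounts to a multiplicative and unital family of maps $t^*L_u\to\Lambda_{j(u)}$ that carry $\sigma_a$ to the section of $\Lambda_{j(a)}$; again, such maps are automatically invertible. Together these data are a homomorphism of graded algebras $R\to t_*\Lambda$.
\end{proof}

Under these identifications $\Phi$ is the functor of \cite[Section~6]{BV}. A morphism $E\otimes E'\to E''$ is an $R$-bilinear family of maps $E_v\times E'_w\to E''_{v+w}$. So our tensor product is left adjoint to the internal Hom of \cite[Section~5.3]{BV}, and it is the tensor product defined there whenever it preserves parabolic sheaves.

We will need the fibers of $R$. Call $b\in B_x$ \emph{minimal} if it is not of the form $j(a)+b'$ with $a\in A_x\smallsetminus\{0\}$ and $b'\in B_x$. Since $L$ has trivial kernel, $\sigma_a$ vanishes at $x$ for $a\neq0$. Hence, for any field $K$ containing $k(x)$,
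\begin{equation}\label{eq:fiber}
R_x\otimes_{\cO_x}K=\bigoplus_{u\in A_x\gp}\ \bigoplus_{b\text{ minimal}}(L_{u,x}\otimes K)\,e^b,
\end{equation}
and $e^b=0$ in this ring when $b$ is not minimal.

\section{Admissible systems of weights}\label{sec:admissible}

\subsection{Admissibility}

\begin{definition}
The system $B/A$ is \emph{admissible} if the following conditions hold for every specialization $\xi\spe x$.
\begin{enumerate}
\item[(A1)] For each $v\in G_x$, the map $R_{x,v}\otimes_{\cO_x}\cO_\xi\to R_{\xi,\phi(v)}$ is bijective.
\item[(A2)] The subgroup $\phi(G_x)\subseteq G_\xi$ is generating for $R_\xi$.
\end{enumerate}
\end{definition}

By Proposition~\ref{prop:qc}, condition (A1) for all specializations means that the pieces of $R$ are quasi-coherent. Condition (A2) usually has a simpler form.

\begin{lemma}\label{lem:A2}
If $\phi\colon C_x\to C_\xi$ is surjective, then {\upshape(A2)} holds. The converse is true if $B$ is sharp and $j$ has trivial kernel.
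\end{lemma}

\begin{proof}
If $w=\phi(v)+j(u)$, then $I(w,\phi G_x)$ contains $L_uL_{-u}$, hence $1$. Under the additional hypotheses $0$ is minimal, and the summands with $b\neq0$ in \eqref{eq:fiber} form an ideal of $R_\xi\otimes k(\xi)$. The quotient ring is nonzero, and is concentrated in the degrees $j(A_\xi\gp)$. If $w\notin\phi(G_x)+j(A_\xi\gp)$, the ideal $I(w,\phi G_x)$ maps to zero in it.
\end{proof}

Let $\cS_x\to X_x$ be the stack of roots of the homomorphism of monoids $A_x\to B_x$, in the sense of \cite[Definition~4.12]{BV}. It classifies extensions to $B_x$ of the functor induced by $L$ on $A_x$. As in Proposition~\ref{prop:dictionary}, it is the stack that Lemma~\ref{lem:constant} associates with the graded ring $R_x$. Restriction of roots along $B_x=\Gamma(X_x,B)$, and along $\phi$, gives morphisms
\[
c_x\colon X_{B/A}\times_XX_x\longrightarrow\cS_x,\qquad
h\colon\cS_\xi\longrightarrow\cS_x\times_{X_x}X_\xi,
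\]
and $h\circ c_\xi$ is the base change of $c_x$.

\begin{lemma}\label{lem:h}
If $h$ is an equivalence, then {\upshape(A1)} and {\upshape(A2)} hold for $\xi\spe x$.
\end{lemma}

\begin{proof}
We have $h^*\Lambda_v=\Lambda_{\phi(v)}$. By Lemma~\ref{lem:constant} the induced map on global sections is the map in (A1), which is therefore bijective. The $\Lambda_v$ generate the quasi-coherent sheaves on the target of $h$, so the $R_\xi[-\phi(v)]$ generate the graded $R_\xi$-modules. In particular the element $1$ of $R_\xi[-w]$ lies in the image of a sum of such modules. This says that $1\in I(w,\phi G_x)$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
For a specialization $\xi\spe x$, let $F$ be the kernel of $A_x\to A_\xi$. Suppose that, for every specialization, $\phi$ induces isomorphisms
\[
A_x/F\simeq A_\xi\qquad\text{and}\qquad B_x/\face{jF}\simeq B_\xi.
\]
Then $B/A$ is admissible.
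\end{proposition}

\begin{proof}
Let $(M,\alpha)$ be an object of $\cS_x$ over an $X_\xi$-scheme $T$. For $a\in F$ the section $\sigma_a$ vanishes nowhere on $T$, so $M(b)\simeq(\cO_T,1)$ for all $b\in\face{jF}$. By \cite[Proposition~2.4]{BV}, $M$ factors through the quotient of $B_x$ by its kernel, hence through $B_x/\face{jF}$. Since $(\cO_T,1)$ has no nontrivial automorphisms, monoidal isomorphisms between such functors descend uniquely to $B_x/\face{jF}$, and $\alpha$ descends uniquely to $A_x/F$. So $h$ is an equivalence, and Lemma~\ref{lem:h} applies.
\end{proof}

Suppose that the stalks of $A$ are fine and saturated, and let $\Delta\subseteq\RR$ be a subgroup containing $\ZZ$. We denote by $A_\Delta\subseteq A\gp\otimes\Delta$ the subsheaf of sections whose germ at each $x$ lies in the real cone spanned by $A_x$. If $A_x=P$, its stalk is the intersection $P_\Delta$ of that cone with $P\gp\otimes\Delta$.

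\begin{examples}\label{ex:admissible}
Proposition~\ref{prop:sufficient} applies in the following cases.
\begin{enumeratea}
\item Let $B/A$ be a system of denominators as in \cite{BV}. The cospecialization maps of a coherent sheaf of monoids are cokernels. The kernel of $B_x\to B_\xi$ is $\face{jF}$, because $j$ is Kummer and $B$ is sharp.

\item Let $P\to Q$ be any homomorphism of monoids, and $P\to\Div X$ a symmetric monoidal functor. Let $A$ be the quotient of the constant sheaf $P$ by the kernel of this functor, and $B$ the quotient of the constant sheaf $Q$ by the sheaf of faces generated by the image of that kernel.

\item Let the stalks of $A$ be fine and saturated, let its cospecialization maps be cokernels, and take $B=A_\Delta$. With $P=A_x$ we have $\face{jF}=F_\Delta$, whose group is $F\gp\otimes\Delta$; so $P_\Delta/F_\Delta\to(P/F)_\Delta$ is injective. It is surjective, because any lifting to $P\gp\otimes\Delta$ of an element of $(P/F)_\Delta$ falls into the cone of $P$ after adding a suitable element of $F$. For $A$ coherent and $\Delta=\QQ$, the stack $X_{B/A}$ is the infinite root stack of \cite{TV}.
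\end{enumeratea}
\end{examples}

\subsection{Coset-finite systems}

\begin{definition}
The system $B/A$ is \emph{coset-finite} if $B$ is integral and sharp, $j$ is injective, and for each $x$ and each $\gamma\in C_x$ the set of elements of $B_x$ of class $\gamma$ is a finite union of sets $b_i+A_x$.
\end{definition}

In this case we omit $j$ from the notation. Each $R_{x,v}$ is a finite $\cO_x$-module, generated by the $L_{v-b_i}e^{b_i}$. If the union is irredundant, the $b_i$ are minimal. So every element of $B_x$ is the sum of a minimal element and an element of $A_x$.

If $A\subseteq B$ have fine sharp stalks, then $B/A$ is coset-finite when it is Kummer, since $\ZZ[B_x]$ is finite over $\ZZ[A_x]$. It is also coset-finite when it is exact, since $\ZZ[B_x]$ is then a noetherian $C_x$-graded ring whose part of degree $0$ is $\ZZ[A_x]$. Finally, $A_\Delta/A$ is coset-finite, since the cone of $A_x$ is the sum of $A_x$ and a bounded set. None of this requires coherence.

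\begin{lemma}\label{lem:minimal}
Let $B/A$ be coset-finite and admissible. Let $\xi\spe x$ be a specialization, and $H$ the kernel of $B_x\to B_\xi$.
\begin{enumeratea}
\item Every minimal element of $B_\xi$ lies in $\phi(B_x)$.
\item Every element of the kernel of $C_x\to C_\xi$ is the class of an element of $H$.
\end{enumeratea}
\end{lemma}

\begin{proof}
Let $v\in G_x$ have class $\gamma$. By \eqref{eq:fiber}, $R_{\xi,\phi(v)}\otimes k(\xi)$ is a direct sum of lines, indexed by the minimal elements of class $\phi(\gamma)$. The module $R_{x,v}$ is generated by the $L_{v-b}e^b$ with $b$ of class $\gamma$. Each of these maps either to zero or to the line indexed by $\phi(b)$. By (A1), every minimal element of class $\phi(\gamma)$ is therefore $\phi(b)$ for some $b$ of class $\gamma$. Since $C_x\to C_\xi$ is surjective (Lemma~\ref{lem:A2}), this gives (a). Applied to the minimal element $0$, it gives (b).
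\end{proof}

\begin{proposition}\label{prop:converse1}
Suppose that $B/A$ is coset-finite and that the cospecialization maps of $A$ are cokernels. Then $B/A$ is admissible if and only if $B_x/\face F\to B_\xi$ is an isomorphism for every specialization, where $F=\ker(A_x\to A_\xi)$.
\end{proposition}

\begin{proof}
One direction is Proposition~\ref{prop:sufficient}. Let $B/A$ be admissible. Since $A_x\to A_\xi$ is surjective, so is $B_x\to B_\xi$, by Lemma~\ref{lem:minimal}(a). The kernel of $A_x\gp\to A_\xi\gp$ is $F\gp$, so by Lemma~\ref{lem:minimal}(b) the kernel of $G_x\to G_\xi$ is $H+F\gp$. In particular, for $b\in H$ there is $b'\in H$ with $b+b'\in F\gp$, and so $b\in\face F$. The inclusion $\face F\subseteq H$ holds because $B_\xi$ is sharp. Thus the kernel of $G_x\to G_\xi$ is $\face F\gp$. As $B_x$ is integral, $B_x/\face F\to B_\xi$ is injective.
\end{proof}

\begin{proposition}\label{prop:converse2}
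Suppose that the stalks of $A$ are fine and saturated, and let $\ZZ\subsetneq\Delta\subseteq\RR$ be a subgroup. Then $A_\Delta/A$ is admissible if and only if the cospecialization maps of $A$ are cokernels.
\end{proposition}

\begin{proof}
One direction is Example~\ref{ex:admissible}(c). Assume admissibility, and set $P=A_x$, $Q=A_\xi$ and $F=\ker(P\to Q)$. Consider the homomorphism of free abelian groups
\[
\psi\colon P\gp/F\gp\longrightarrow Q\gp.
\]
We have $C_x=P\gp\otimes(\Delta/\ZZ)$ and $H=F_\Delta$. So Lemmas \ref{lem:A2} and~\ref{lem:minimal}(b) show that $\psi\otimes(\Delta/\ZZ)$ is bijective.

We claim that $\psi$ is surjective and maps the cone of $P/F$ onto that of $Q$. Suppose first that $\Delta=\frac1n\ZZ$ with $n\geq2$. If $q\in Q$ is irreducible, then $q/n$ is minimal, so $q\in\phi(P)$ by Lemma~\ref{lem:minimal}(a). Hence $\phi(P)=Q$. Otherwise $\Delta$ is dense. Choose an integral linear form that is positive on $Q\smallsetminus\{0\}$; any element of $Q_\Delta$ on which it is less than $1$ is minimal. Thus $\delta q\in\phi(P_\Delta)$ for $q\in Q$ and all small positive $\delta\in\Delta$. This gives the assertion on cones. It also shows that $\psi\otimes\Delta$ is surjective, since such $\delta$ generate $\Delta$. The exact sequence
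\[
\ker\bigl(\psi\otimes(\Delta/\ZZ)\bigr)\longrightarrow\coker\psi\longrightarrow\coker(\psi\otimes\Delta)
\]
now proves the claim.

So $\psi$ is a split surjection, and $(\ker\psi)\otimes(\Delta/\ZZ)=0$. Hence $\psi$ is an isomorphism. The saturated monoids $P/F$ and $Q$ then have the same group and the same cone, so they coincide.
\end{proof}

The condition in Proposition~\ref{prop:converse2} is the one on cospecialization maps in Ogus's characterization of fine sheaves of monoids (\cite[II.2.5]{Og}).

\section{The main theorem}\label{sec:main}

\subsection{The criterion}
We say that \emph{$\Phi$ is an equivalence} if it is fully faithful and its essential image is the category of parabolic sheaves. It is a \emph{tensor equivalence} if, in addition, the morphisms \eqref{eq:lax} are isomorphisms.

\begin{theorem}\label{thm:main}
Let $(A,L)$ be a Deligne--Faltings structure on a scheme $X$, and let $j\colon A\to B$ be any homomorphism of sheaves of monoids. The following are equivalent.
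\begin{enumeratea}
\item The functor $\Phi$ is a tensor equivalence between $\qcoh X_{B/A}$ and the category of parabolic sheaves.
\item The unit $R$ is a parabolic sheaf, and the tensor product of two parabolic sheaves is a parabolic sheaf.
\item The system $B/A$ is admissible.
\item For each geometric point $x$, the morphism $c_x$ from $X_{B/A}\times_XX_x$ to the stack of roots of $A_x\to B_x$ is an equivalence.
\end{enumeratea}
When these hold, $\Phi$ commutes with arbitrary base change, and fpqc locally on $X$ the stack $X_{B/A}$ is the quotient of an affine scheme by a diagonalizable group.
\end{theorem}

\begin{proof}
It is clear that (a) implies (b). If (d) holds, all the morphisms $h$ are equivalences, and (c) follows from Lemma~\ref{lem:h}.

\smallskip
\emph{Proof that {\upshape(b)} implies {\upshape(c)}.} The pieces of $R$ are quasi-coherent, so (A1) holds. Suppose that $I=I(w,\phi G_x)$ is a proper ideal of $R_{\xi,0}$, for some $\xi\spe x$ and $w\in G_\xi$. Choose a prime ideal containing $I$, and a geometric point $\eta$ of $X_\xi$ over its image. By (A1) for $\eta\spe\xi$, the ideal attached to the composite specialization $\eta\spe x$ and to the image of $w$ is $IR_{\eta,0}$, and
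\[
(R_{\eta,0}/IR_{\eta,0})\otimes_{\cO_\eta}k(\eta)=(R_{\xi,0}/I)\otimes_{\cO_\xi}k(\eta)\neq0.
\]
After replacing $\xi$ by $\eta$, we may thus assume that the graded ring
\[
N=R_\xi/(IR_\xi+\fm_\xi R_\xi)
\]
is not zero.

By Lemma~\ref{lem:sky}, $E=\xi_*(N[w])$ and $E'=\xi_*(N[-w])$ are parabolic sheaves. The two counits and the multiplication of $N$ give an $\cO_\xi$-linear surjection
\[
\theta\colon(E\otimes E')_{\xi,0}\longrightarrow N_0\neq0.
\]
The module $(E\otimes E')_{x,0}$ is generated by tensors $s\otimes s'$, with $s\in E_{x,-v}$ and $s'\in E'_{x,v}$ for some $v\in G_x$. For such a tensor,
\[
\theta\bigl(\phi(s\otimes s')\bigr)\in N_{w-\phi(v)}N_{\phi(v)-w}=0.
\]
So the image of $(E\otimes E')_{x,0}$ does not generate $(E\otimes E')_{\xi,0}$ over $\cO_\xi$. Hence $(E\otimes E')_0$ is not quasi-coherent, contrary to (b).

\smallskip
\emph{Proof that {\upshape(c)} implies {\upshape(a)}, {\upshape(d)} and the last assertion.} Both categories satisfy Zariski descent, so we may assume that $X$ is affine. The pieces of $R$ are quasi-coherent by Proposition~\ref{prop:qc}.

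Let $Y$ be either the scheme $X'$ of \eqref{eq:cover} or a strict localization $X_x$, and pull $(G,R)$ back to $Y$. Stalks are unchanged, so (A2) holds on $Y$. Let $G'$ be the group $\Gamma(Y,G)$. Any geometric point $\eta$ of $Y$ specializes to a closed point $y$, and $G'\to G_y$ is surjective; for $X'$ this is Lemma~\ref{lem:germs}. So the image of $G'$ in $G_\eta$ is generating for $R_\eta$, and Lemma~\ref{lem:morita} applies to the map from the constant sheaf $G'$ to $G$. Since the pieces of $R$ are quasi-coherent, the resulting algebra is the one associated with the graded ring
\[
R'=\bigoplus_{v\in G'}\Gamma(Y,R_v).
\]
Hence $\cS_Y=[\spec R'/\spec\ZZ[G']]$. For $Y=X_x$ this is (d), and for $Y=X'$ it is the required quotient presentation.

Let $T$ be an affine $Y$-scheme and $F\in\qcoh\cS_T$. For $v\in G'$, the sheaf $(\Phi_TF)_v$ is quasi-coherent and its formation commutes with base change, by Lemma~\ref{lem:constant}. The same then holds for every local section of $G$, by the last assertion of Lemma~\ref{lem:morita}. So $\Phi_T$ takes values in $\Par(T)$. Its composite with the equivalence $\Par(T)\to\Par'(T)$ is the equivalence of Lemma~\ref{lem:constant}. Thus $\Phi_T$ is an equivalence, compatible with base change.

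Now let $T$ be any affine $X$-scheme. Set $T'=T\times_XX'$ and $T''=T'\times_TT'$. We apply the preceding paragraph to $T'$, $T''$ and $T''\times_TT'$. By descent we obtain an equivalence $\qcoh\cS_T\to\Par(T)$, compatible with base change in $T$. Let $E$ be the image of $F$, let $v\in G(U)$, and let $W$ be \'etale over $T\times_XU$. Then $E_v(W)$ is the equalizer of
\[
\Gamma(\cS_{W\times_TT'},F\otimes\Lambda_v)\rightrightarrows\Gamma(\cS_{W\times_TT''},F\otimes\Lambda_v),
\]
which is $\Gamma(\cS_W,F\otimes\Lambda_v)$. So this equivalence is $\Phi_T$. In particular $\Phi$ is an equivalence, and commutes with base change.

Finally, base change to $X_x$ together with (d) gives
\[
(\Phi F)_x=\bigoplus_{v\in G_x}\Gamma(\cS_x,F\otimes\Lambda_v).
\]
By Lemma~\ref{lem:constant}, the morphisms \eqref{eq:lax} are therefore isomorphisms on stalks.
\end{proof}

\subsection{Equivalences of plain categories}

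\begin{theorem}\label{thm:plain}
Suppose that $X$ is locally noetherian with affine diagonal, and that $B/A$ is coset-finite. Then $\Phi$ is an equivalence if and only if $B/A$ is admissible.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we only have to prove admissibility when $\Phi$ is an equivalence. The inclusion $i\colon U\to X$ of an affine open subscheme is an affine morphism. So $i_*$ is defined and fully faithful both for sheaves on the stack of roots and for parabolic sheaves, and $\Phi$ commutes with $i_*$ and with restriction to $U$. It follows that $\Phi_U$ is an equivalence. Hence we may assume that $X$ is affine.

\smallskip
\emph{Condition {\upshape(A1)}.} For every parabolic sheaf $E=\Phi F$, composition with $R\to\Phi\cO$ is a bijection
\begin{equation}\label{eq:reflect}
\Hom(\Phi\cO,E)\longrightarrow\Hom(R,E),
\end{equation}
because both sides are $\Gamma(\cS,F)$. Fix $x$ and $v\in G_x$, and let $\Omega$ be an injective hull of $k(x)$ over the noetherian local ring $\cO_x$. The graded $R_x$-module $N$ with components
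\[
N_w=\Hom_{\cO_x}(R_{x,v-w},\Omega)
\]
represents the functor $M\mapsto\Hom_{\cO_x}(M_v,\Omega)$. The $R_{x,v-w}$ are finite $\cO_x$-modules, so each element of $N$ is killed by a power of $\fm_x$. By Lemma~\ref{lem:sky} we may take $E=x_*N$ in \eqref{eq:reflect}. We find that
\[
\Hom_{\cO_x}\bigl((\Phi\cO)_{x,v},\Omega\bigr)\longrightarrow\Hom_{\cO_x}(R_{x,v},\Omega)
\]
is bijective. Since $\Omega$ is an injective cogenerator, $R\to\Phi\cO$ is an isomorphism. So the pieces of $R$ are quasi-coherent.

\smallskip
\emph{Condition {\upshape(A2)}.} By Lemma~\ref{lem:A2} we must show that each $C_x\to C_\xi$ is surjective. Suppose that one is not. Then $\xi$ does not lie over the closed point of $X_x$, so the image of $\cO_x$ in $k(\xi)$ is a noetherian local domain that is not a field. It is dominated by a discrete valuation ring of its fraction field. Extend the valuation to an algebraic closure $K$ of $k(\xi)$, and let $V\subseteq K$ be the resulting valuation ring of rank one. Fix a nonzero element $t$ of its maximal ideal, so that $K=V[1/t]$.

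The scheme $\spec V$ has two points, lying over $x$ and $\xi$, and both its local rings are strictly henselian. Set $R_K=R_\xi\otimes_{\cO_\xi}K$. An object of $\Par(V)$ is therefore a pair $(M,N)$, where $M$ is a $G_x$-graded $R_x\otimes V$-module and $N$ is a $G_\xi$-graded $R_K$-module, with $R_x\otimes V$-linear maps $M_v\to N_{\phi(v)}$ inducing isomorphisms $M_v\otimes_VK\simeq N_{\phi(v)}$. We call $N$ the generic fiber. The category $\Par(K)$ of graded $R_K$-modules is the full subcategory on which $t$ is invertible; for its objects $M_v=N_{\phi(v)}$.

The categories $\qcoh\cS_V$ and $\Par(V)$ consist of the objects of $\qcoh\cS$ and $\Par(X)$ endowed with an action of the $\cO(X)$-algebra $V$. Since $\Phi$ is $\cO(X)$-linear, it induces a $V$-linear equivalence $\qcoh\cS_V\simeq\Par(V)$. This commutes with inverting $t$. On the objects where $t$ is invertible it is $\Phi_K$, which is a tensor equivalence by Lemma~\ref{lem:constant}. We transport the tensor product of $\qcoh\cS_V$ to a product $\boxtimes$ on $\Par(V)$, with unit $\mathbf1$. It is $V$-bilinear and right exact, and the generic fiber is a tensor functor to graded $R_K$-modules.

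The classes of the minimal elements of $B_\xi$ generate $C_\xi$. So there is a minimal $b$ whose class is not in $\phi(C_x)$. Let $\fn\subseteq R_K$ be the ideal generated by the $e^c$ with $c\neq0$, and set
\[
\fa=e^bR_K,\qquad\fb=e^b\fn.
\]
By \eqref{eq:fiber} and the integrality of $B_\xi$, we have $e^b\notin\fb$. The module $\fa/\fb$ is concentrated in the degrees $b+A_\xi\gp$, none of which lies in $\phi(G_x)$. So as an object of $\Par(V)$ it is $(0,\fa/\fb)$. Let $I\supseteq J$ be the kernels of $\mathbf1\to R_K/\fa$ and $\mathbf1\to R_K/\fb$. Their generic fibers are $\fa$ and $\fb$. The quotient $I/J$ embeds in $(0,\fa/\fb)$, hence equals it. In particular $t$ is invertible on $I/J$.

Next we construct an object $E=(M,N)$. Let $N=(R_K/\fb)[b]$, so that $e^b\in N_0$. Choose a $K$-linear form $\lambda\colon N_0\to K$ with $\lambda(e^b)=1$, and set
\[
M_v=\{n\in N_{\phi(v)}\mid\lambda(rn)\in V\text{ for all }r\in R_{x,-v}\}.
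\]
The $M_v$ form a graded $R_x\otimes V$-module, and $\lambda(M_0)\subseteq V$. We have $M_v\otimes K=N_{\phi(v)}$, because $R_{x,-v}$ is a finite $\cO_x$-module. So $E$ belongs to $\Par(V)$, and it embeds in its generic fiber.

Consider the morphism $\mu\colon I\boxtimes E\to\mathbf1\boxtimes E=E$. Its generic fiber is the multiplication $\fa\otimes N\to N$. The composite $J\boxtimes E\to E$ has zero generic fiber, since $\fb N=0$, and so it is zero. By right exactness, $\mu$ factors through $(I/J)\boxtimes E$. Since $t$ is invertible on this object, its two components of degree $0$ coincide. Their image $(\fa N)_0$ in $N_0$ is thus contained in $M_0$. But $(\fa N)_0$ contains $Ke^b$. Applying $\lambda$ we get $K\subseteq V$, which is absurd.
\end{proof}

Combining this with Propositions \ref{prop:converse1} and~\ref{prop:converse2}, we obtain criteria that involve only monoids.

\begin{corollary}\label{cor:monoids}
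Let $X$ be locally noetherian with affine diagonal.
\begin{enumeratea}
\item Suppose that $(A,L)$ is fine and $B/A$ is coset-finite. Then $\Phi$ is an equivalence if and only if, for every $\xi\spe x$, the map $B_x\to B_\xi$ is the quotient by the face generated by $\ker(A_x\to A_\xi)$.
\item Suppose that the stalks of $A$ are fine and saturated, and let $B=A_\Delta$ with $\ZZ\subsetneq\Delta\subseteq\RR$. Then $\Phi$ is an equivalence if and only if every cospecialization map of $A$ is a cokernel.
\end{enumeratea}
\end{corollary}

\subsection{The correspondence without quasi-coherence}
Let $S$ be any sheaf of $\cO_X$-algebras. We define $X^\sharp_{B/A}(S)$ as the groupoid of linear symmetric monoidal functors from $\cW$ to the stack of all $S$-modules. As in Proposition~\ref{prop:dictionary}, these are the extensions of $L\otimes S$ to $B$, with values in invertible $S$-modules with a section. Here ``invertible'' refers to the tensor product; such a module is locally a direct summand of a finite free one. So if $S=t_*\cO_T$ for an affine morphism $t\colon T\to X$, we recover $X_{B/A}(T)$.

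A \emph{module on $X^\sharp_{B/A}$} assigns an $S$-module to each pair $(S,\tau)$ with $\tau\in X^\sharp_{B/A}(S)$, with compatible isomorphisms for extension of scalars along the morphisms of pairs.

\begin{theorem}\label{thm:all}
For every Deligne--Faltings structure $(A,L)$ on a scheme $X$ and every homomorphism $A\to B$, there is a canonical tensor equivalence between modules on $X^\sharp_{B/A}$ and parabolic modules.
\end{theorem}

\begin{proof}
For a $G$-graded module $E$, let $|E|$ be the sheaf associated with $U\mapsto E(U)$. Its stalk at $x$ is $E_x$. The algebra $|R|$ carries a tautological object $\tau_0$, with $\Lambda_v=|R|$ for all $v$ and the evident maps $R_v\to|R|$.

Let $\tau\in X^\sharp_{B/A}(S)$, with invertible modules $\Lambda_v$. Then $|\Lambda|$ is an $S$-algebra with faithfully flat stalks. A homomorphism of $S$-algebras $|\Lambda|\to S'$ is a multiplicative and unital family of maps $\Lambda_v\to S'$, that is, a monoidal trivialization of $\Lambda\otimes_SS'$. This in turn is the same as a homomorphism $|R|\to S'$ with an isomorphism $\tau_0\otimes S'\simeq\tau\otimes S'$. So $|\Lambda|$ represents the fibered product of $\tau$ and $\tau_0$. For $\tau=\tau_0$ it is $|R|\otimes\ZZ[G]$, where $\ZZ[G]$ is the sheaf of group rings.

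Sheaves of modules satisfy descent along a homomorphism of sheaves of rings with faithfully flat stalks. Indeed, the functor to descent data has a right adjoint, given by an equalizer, and the unit and counit are isomorphisms on stalks. Therefore evaluation at $\tau_0$ is a tensor equivalence from modules on $X^\sharp_{B/A}$ to $|R|$-modules $M$ with a coaction $\delta\colon M\to M\otimes\ZZ[G]$ compatible with that on $|R|$.

A graded $R$-module $E$ gives such a module $|E|$, and $|E\otimes E'|=|E|\otimes_{|R|}|E'|$. Conversely, given $(M,\delta)$ and $v\in G(U)$, let $M_v\subseteq M|_U$ be the kernel of $m\mapsto\delta(m)-m\otimes e^v$. These sheaves form a graded $R$-module. The coaction makes each $M_x$ a $G_x$-graded module, and the stalk of $M_v$ is its part of degree $v_x$, because kernels commute with stalks. Hence the natural maps $|(M_v)_v|\to M$ and $E_v\to|E|_v$ are isomorphisms on stalks, and the two constructions are quasi-inverse.
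\end{proof}

\subsection{Examples}
By Examples~\ref{ex:admissible}, Theorem~\ref{thm:main} contains \cite[Theorem~6.1]{BV} and \cite[Theorem~7.3]{TV}. The first example below has no charts, the second shows that the correspondence can fail, and the third shows that Theorem~\ref{thm:plain} needs a finiteness condition.

\begin{example}\label{ex:surface}
Let $X$ be a smooth complex surface, $A$ the sheaf of all effective Cartier divisors, and $j\colon A\to B=A$ multiplication by $n\geq1$. The stalk $A_x$ is the free monoid on the primes of height one of $\cO_x$. If $\xi$ is not over the closed point of $X_x$, then $A_\xi$ is $\NN$ or $0$, and $\phi$ is the projection on one factor or the zero map. So Proposition~\ref{prop:sufficient} applies, and $\Phi$ is a tensor equivalence.

On the other hand, $A$ has no chart on any \'etale neighborhood $U$ of a closed point $x$, even if the monoid is allowed to be infinitely generated. A chart would make $A(U)\to A_x$ surjective. But by Bertini's theorem $U$ contains an irreducible curve with a node at $x$, and neither of its branches is the germ of a divisor on $U$.
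\end{example}

\begin{example}
Let $D$ be a reduced divisor on a regular separated noetherian scheme $X$, and let $A$ be the sheaf of effective Cartier divisors supported on $D$. Then $A_x$ is the free monoid on the branches of $D$ at $x$, and $\phi$ sends a branch to the sum of its branches at $\xi$. This is a cokernel exactly when each of these sums has at most one term. By Corollary~\ref{cor:monoids}(b), for any $\Delta\neq\ZZ$ the correspondence with weights in $A_\Delta$ holds if and only if every irreducible component of every $D\times_XX_x$ is geometrically unibranch.

The Whitney umbrella $z_1^2=z_2^2z_3$ in complex affine $3$-space has one branch at the origin, and two at the generic point of the $z_3$-axis. So for this divisor $\Phi$ is not an equivalence, already for square roots.
\end{example}

\begin{example}\label{ex:split}
Let $X=\spec V$, where $V$ is a strictly henselian discrete valuation ring with uniformizer $t$, residue field $k$ and fraction field $K$. Let $x$ be the closed point and $\xi$ a geometric generic point. Let $(A,L)$ be generated by $(\cO,t^2)$ and $(\cO,t)$, so that $A_x=\NN a_1\oplus\NN a_2$ and $A_\xi=0$. Define $B$ by
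\[
B_x=\NN a_1\oplus\NN(a_2-a_1),\qquad B_\xi=\NN,
\]
with trivial Galois action and zero cospecialization map. Then $A\subseteq B$ have fine sharp stalks. Since $C_x=0$ and $C_\xi=\ZZ$, the system is not admissible.

The monomial $e^{a_2-a_1}$ gives an element $z\in R_0(X)$ with $t^2z=t$, and $V[z]/(t^2z-t)=k[z]\times K$. So every parabolic sheaf, and every scheme over $X_{B/A}$, splits canonically into a part killed by $t$ and a part on which $t$ is invertible. Thus $\Phi$ is the product of $\Phi_k$ and $\Phi_K$. Over a field every system of weights is admissible, so $\Phi$ is an equivalence. By Theorem~\ref{thm:main}, it is not compatible with the tensor structure of parabolic modules.
\end{example}

\end{document}
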